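\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{Small value probabilities for directed polymers\\ in weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the limit of the normalized partition function of the directed polymer on $\Z^d$, $d\ge3$. We determine the decay of $\PP(W\le\eps)$ at every inverse temperature below the critical one. If the environment has a Weibull left tail of index $\alpha$, a transition occurs at $\alpha=d+1$. For $1<\alpha\le d+1$ we find the logarithmic asymptotics with the exact constant. For lighter tails, in particular for bounded environments, $-\log\PP(W\le\eps)$ is of order $|\log\eps|^{d+1}$. For Gaussian environments the result includes the critical point.
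\end{abstract}

\noindent\emph{Keywords:} directed polymer; small value probability; weak disorder.

\section{Introduction and main results}

The small value problem for a positive random variable $V$ asks how fast $\PP(V\le\eps)$ vanishes as $\eps\to0^+$. Among martingale limits, the model case is the supercritical Galton--Watson process, solved by Dubuc \cite{D}. M\"orters and Ortgiese \cite{MO} explained his estimates by the branching tree heuristic: the limit is small when the first generations grow as slowly as they can and the later ones behave normally. Chu, Li and Ren \cite{CLR} extended this to processes with immigration. They cut the limit after about $|\log\eps|$ generations, and then estimate the cost of the early generations one at a time.

This paper carries their method to the directed polymer in a random environment. Let $(S_n)$ be simple random walk on $\Z^d$, $d\ge3$, started at the origin, with law $\mathbf P$ and expectation $\mathbf E$. Attach i.i.d.\ copies $\om(v)$ of a random variable $\om$ to the sites $v=(n,y)$, $n\ge1$, $y\in\Z^d$. We assume throughout that $\om$ is not constant, that $\E\om=0$, and that
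\[
\lambda(\beta):=\log\E e^{\beta\om}<\infty\qquad\text{for all real }\beta .
\]
For $\beta>0$ put
\[
\xi(v)=e^{\beta\om(v)-\lambda(\beta)},\qquad W_n=\mathbf E\prod_{k=1}^n\xi(k,S_k).
\]
Bolthausen \cite{B} observed that $W_n$ is a positive martingale and that its limit $W$ is either a.s.\ positive or a.s.\ zero. The first case is called weak disorder. By Comets and Yoshida \cite{CY}, there is $\beta_c\in(0,\infty]$ such that weak disorder holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$. It also holds at $\beta_c$ when this is finite, see \cite{JL2,JL3}.

The right tail of $W$ in weak disorder is a power law with exponent at least $1+2/d$, as shown by Junk and Lacoin \cite{JL1}. We use their result in the following form:
\begin{equation}\label{JL}
\text{weak disorder}\quad\Longrightarrow\quad \sup_n\E W_n^r<\infty\ \text{ for all }1\le r<1+2/d .
\end{equation}
Much less is known about the left tail.

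\begin{theorem}[Carmona and Hu \cite{CH}; Junk \cite{J1}]\label{old}
\textup{(a)} If $\om$ is Gaussian and $\beta$ is small enough, then $\PP(W\le\eps)\le C\exp(-c|\log\eps|^2)$ for some $C,c>0$ and all $\eps\in(0,1)$.

\textup{(b)} If $\om$ is bounded and weak disorder holds, then $\PP(W\le\eps)\le C\eps^c$ for some $C,c>0$.
\end{theorem}

The method behind (a) was adapted to bounded environments by Moreno \cite{Mo}, and to laws with a concentration property by Caravenna, Toninelli and Torri \cite{CTT}. It needs $W_n$ to be bounded in $L^2$, which fails on part of the weak disorder phase. To our knowledge, the order of $\log\PP(W\le\eps)$ has not been found beyond the $L^2$ region. For bounded environments it has not been found for any $\beta>0$.

A related question concerns the large deviations $\PP(W_n\le e^{-\delta n})$ at a finite horizon. There Ben-Ari \cite{BA} found three regimes, depending on the left tail of $\om$; see also \cite{CGM}. For first-passage percolation with Weibull weights, Cosco and Nakajima \cite{CN} expressed the corresponding rate as a discrete capacity. The regimes and constants below are the analogues of theirs. Those arguments give up a fixed amount at each step of the path, so they do not apply to $W$, whose horizon is infinite.

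For $\alpha>1$ define
\begin{equation}\label{cap}
\mathcal C_\alpha=\inf_f\sum_v f(v)^\alpha .
\end{equation}
The infimum is over finitely supported $f\ge0$ such that $\sum_{n\ge1}f(n,\gamma_n)\ge1$ for every nearest-neighbour path $\gamma$ from the origin. Put $\om_-=\max(-\om,0)$. We write $g_1\sim g_2$ if $g_1/g_2\to1$, and $g_1\asymp g_2$ if the ratio stays between two positive constants.

\begin{theorem}\label{main}
In \textup{(a)--(c)} let $0<\beta<\beta_c$. All statements about $W$ are as $\eps\to0^+$.

\textup{(a)} Suppose that $-\log\PP(\om\le-t)\sim at^\alpha$ as $t\to\infty$, with $a>0$ and $1<\alpha<d+1$. Then $0<\mathcal C_\alpha<\infty$ and
\[
\log\PP(W\le\eps)\sim-\frac{a\,\mathcal C_\alpha}{\beta^\alpha}\,|\log\eps|^\alpha .
\]

\textup{(b)} Suppose that $-\log\PP(\om\le-t)\sim at^{d+1}$ with $a>0$. Then
\[
\log\PP(W\le\eps)\sim-\frac{2^{d-1}a}{d!\,\beta^{d+1}}\cdot\frac{|\log\eps|^{d+1}}{(\log|\log\eps|)^d}.
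\]

\textup{(c)} Suppose that $\E\exp(b\om_-^\alpha)<\infty$ for some $b>0$ and $\alpha>d+1$, for instance that $\om$ is bounded below. Then
\[
\log\PP(W\le\eps)\asymp-|\log\eps|^{d+1}.
\]

\textup{(d)} If $\alpha\le2$, then \textup{(a)} holds at every $\beta>0$ with weak disorder, including $\beta=\beta_c$.
\end{theorem}

For a standard Gaussian environment this gives $\log\PP(W\le\eps)\sim-\mathcal C_2|\log\eps|^2/(2\beta^2)$ in the whole weak disorder phase. For a bounded environment the true exponent is $d+1$ rather than $2$. In no case does the order change at the $L^2$ threshold. We do not obtain a constant in (c), and we do not treat $\beta=\beta_c$ when $\alpha>2$.

Section \ref{approach} describes the method. The lower and upper bounds in (a)--(c) are proved in Sections \ref{lower} and \ref{upper}, and (d) is proved in Section \ref{crit}.

\section{Our approach}\label{approach}

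From now on $x=|\log\eps|$, $\lambda=\lambda(\beta)>0$, and $r'=r/(r-1)$ for $r>1$. Let $W_T(y)$ be the contribution to $W_T$ of the paths with $S_T=y$. Let $W^{T,y}$ be the limit $W$ for the walk started from $y$ at time $T$. The counterpart of the basic decomposition in \cite{CLR} is
\begin{equation}\label{identity}
W=\sum_yW_T(y)\,W^{T,y}.
\end{equation}
The family $(W^{T,y})_y$ is independent of the first $T$ generations, and its law does not depend on $T$.

As in \cite{CLR}, the lower bound comes from prescribing the first generations and controlling the rest by a first moment. The upper bound cuts at $T\asymp x$ and applies the exponential Chebyshev inequality to the first $T$ generations.

In \cite{CLR} the part beyond the cut is a positive summand, so it can be dropped in the upper bound. In \eqref{identity} it is a factor, and the variables $W^{T,y}$ are dependent and may have infinite variance. Most of our work is to show that an average of about $T^d$ of them is very unlikely to fall below $e^{-CT}$. For this we give the walk a random drift which decays in time. The drift spreads the paths faster than diffusion over the whole infinite horizon, at a total price $e^{-CT}$. We then compare the environment conditioned on a small value with a typical one, site by site.

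We need the following notation. Let $Q$ be a law on nearest-neighbour paths $(S_0,\dots,S_N)$, under which $S_0$ takes finitely many values. For $1\le n\le N$ put
\begin{gather*}
Z^Q=Q\Big[\prod_{k=1}^N\xi(k,S_k)\Big],\qquad \rho^Q(n,y)=Q(S_n=y),\\
X^Q(n,y)=Q\Big[\prod_{k=1}^{n-1}\xi(k,S_k);\,S_n=y\Big].
\end{gather*}
For functions of sites, $\|\cdot\|_r$ is the $\ell^r$ norm. We have
\begin{equation}\label{mart}
Z^Q-1=\sum_vX^Q(v)\,(\xi(v)-1),
\end{equation}
and the terms are martingale differences when the sites are listed by increasing time. We also use the inequality of von Bahr and Esseen \cite{vBE}: for a martingale $(M_k)$ and $1<p\le2$,
\begin{equation}\label{vBE}
\E|M_n|^p\le\E|M_0|^p+2\sum_{k=1}^n\E|M_k-M_{k-1}|^p .
\end{equation}

Before the proofs we note a consequence for the whole sequence $(W_n)$. Put $W_*=\inf_nW_n$. Stop at the first $n$ with $W_n<2\eps$ and apply Markov's inequality conditionally. This gives
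\[
\PP(W\le\eps)\le\PP(W_*\le\eps)\le2\,\PP(W\le4\eps),
\]
and hence the following result.

\begin{theorem}
Theorem \ref{main} remains true with $W$ replaced by $\inf_nW_n$. In particular, its upper bounds hold for $W_n$ uniformly in $n$.
\end{theorem}

\section{Proof of Theorem \ref{main}: Lower bound}\label{lower}

The lower bounds hold for every $\beta>0$. Let $A_n$ be the set of points that the walk can occupy at time $n$. Then
\[
|A_n|\sim v_dn^d,\qquad v_d:=2^{d-1}/d!.
\]

\begin{lem}\label{force}
Let $F$ be a finite set of sites, and let $t(v)\ge0$ for $v\in F$. Suppose that every path $\gamma$ from the origin satisfies $\sum_{v\in F\cap\gamma}(\beta t(v)+\lambda)\ge x+1$. Then
\[
\PP(W\le e^{-x})\ge\frac12\prod_{v\in F}\PP(\om\le-t(v)).
\]
\end{lem}

\begin{proof}
Condition on $\om(v)\le-t(v)$ for all $v\in F$. The weights outside $F$ are still independent with mean one. By Fatou's lemma the conditional mean of $W$ is at most $e^{-x-1}$. Markov's inequality finishes the proof.
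\end{proof}

\begin{proof}[Proof of (a)]
Let $f$ be admissible in \eqref{cap}. Apply Lemma \ref{force} with $F$ the support of $f$ and $t=(x+1)f/\beta$. This gives
\[
-\log\PP(W\le e^{-x})\le(a+o(1))(x/\beta)^\alpha\sum_vf(v)^\alpha .
\]
Now take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $T=\lfloor x/(\log x)^2\rfloor$ and $L=\sum_{n\le T}1/n\sim\log x$. Take $F=\{(n,y):n\le T,\ y\in A_n\}$ and $t(n,y)=(x+1)/(\beta nL)$. The minimum of $t$ tends to infinity. Lemma \ref{force} therefore gives
\[
-\log\PP(W\le e^{-x})\le(a+o(1))\Big(\frac{x}{\beta L}\Big)^{d+1}\sum_{n\le T}\frac{|A_n|}{n^{d+1}}
\sim\frac{av_d}{\beta^{d+1}}\frac{x^{d+1}}{(\log x)^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
Take $F$ as above with $T=\lceil(x+1)/\lambda\rceil$, and take $t=0$. Then $|F|=O(x^{d+1})$ and $\PP(\om\le0)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Upper bound}\label{upper}

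In every case of Theorem \ref{main} there are $\alpha>1$ and $b>0$ with
\begin{equation}\label{tail}
M:=\E\exp(b\om_-^\alpha)<\infty .
\end{equation}
In (a) and (b), any $b<a$ will do. Constants $c,C$ may depend on $d,\beta,\alpha,b$ and the law $\mu$ of $\om$, but never on the horizon $N$.

We begin with a deviation inequality for $Z^Q$. It combines the convexity argument of \cite{CH} with a sequential coupling in the manner of Marton \cite{Ma}. Put $\phi(h)=h^{1/2}$ for $h\le1$, and $\phi(h)=h^{1/\alpha}$ for $h>1$.

\begin{lem}\label{one}
Let $f$ be a probability density with respect to $\mu$, with $h=\int f\log f\,d\mu<\infty$. There is a coupling of $\om'$ with law $\mu$ and $\om''$ with law $f\mu$ such that, with $\xi'=e^{\beta\om'-\lambda}$,
\[
\E[\xi'(\om'-\om'')_+]\le C\phi(h).
\]
\end{lem}

\begin{proof}
If $h>1$, take the two variables independent. The left side is at most $\E[\xi'\om'_+]+\E\om''_-$. The entropy inequality gives $b\,\E(\om''_-)^\alpha\le h+\log M$, and the claim follows.

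If $0<h\le1$, take a maximal coupling. On the event $\{\om'\ne\om''\}$ the two variables are distributed according to $(1-f)_+\mu$ and $(f-1)_+\mu$. By Young's inequality,
\[
\xi'(\om'-\om'')_+\le G(\om')+(\om''_-)^\alpha,\qquad G(\om'):=\xi'\om'_++(\xi')^{\alpha'},
\]
and $G\in L^2(\mu)$. Let $\Psi=f\log f-f+1\ge0$, so that $\int\Psi\,d\mu=h$. For every real $z$ we have $z(f-1)\le\Psi+e^z-1-z$. Taking $z=-\sqrt h\,G$ on $\{f<1\}$, and $z=b\sqrt h\,\om_-^\alpha$ on $\{f>1\}$, we get
\[
\sqrt h\,G\,(1-f)_+\le\Psi+hG^2/2,\qquad b\sqrt h\,\om_-^\alpha(f-1)_+\le\Psi+he^{b\om_-^\alpha}.
\]
Integrate these inequalities and divide by $\sqrt h$. The case $h=0$ is trivial.
\end{proof}

\begin{lem}\label{dev}
Fix $r\in(1,2]$. There are $c,u_0>0$ with the following property. Suppose that $N<\infty$, $s\in(0,1]$ and
\begin{equation}\label{hyp}
\PP(Z^Q\ge1/2)\ge0.9,\qquad\PP(\|X^Q\|_r\le s)\ge0.9 .
\end{equation}
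Then for all $u\ge u_0$,
\[
\PP(Z^Q\le e^{-u})\le\exp\big(-c\,(u/s)^{\min(\alpha,r')}\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal A=\{Z^Q\le e^{-u}\}$ and $H=-\log\PP(\mathcal A)$. We may assume that $H<\infty$. List the sites that $Q$ can visit as $v_1,\dots,v_m$, by increasing time.

We construct pairs $(\om'_k,\om''_k)$ one at a time. Let $\mathcal G_k$ be generated by the first $k$ pairs. Given $\mathcal G_{k-1}$, let $f_k\mu$ be the law under $\PP(\cdot\mid\mathcal A)$ of $\om(v_k)$, given that the earlier coordinates equal $\om''_1,\dots,\om''_{k-1}$. Let $h_k=\int f_k\log f_k\,d\mu$, and draw the $k$th pair by Lemma \ref{one}.

Then $\om''$ has law $\PP(\cdot\mid\mathcal A)$. Each $\om'_k$ has law $\mu$ and is independent of $\mathcal G_{k-1}$. By the chain rule for relative entropy, $\mathcal H=\sum_kh_k$ has mean $H$.

Write $Z'$, $X'_k$, $\xi'_k$ and $D_k$ for $Z^Q$, $X^Q(v_k)$, $\xi(v_k)$ and $\partial Z^Q/\partial\xi(v_k)$, all evaluated at $\om'$. The function $\log Z^Q$ is convex in the environment, and $\om''\in\mathcal A$. Hence
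\begin{equation}\label{tangent}
\log Z'+u\le\frac{\beta\,\Gamma}{Z'},\qquad\Gamma:=\sum_kD_k\,\xi'_k\,(\om'_k-\om''_k)_+ .
\end{equation}

Put $\delta_k=\E[\xi'_k(\om'_k-\om''_k)_+\mid\mathcal G_{k-1}]\le C\phi(h_k)$ and $Y_k=\sum_{j\le k}X'_j\delta_j$. Both are $\mathcal G_{k-1}$-measurable. Integrating out the weights at later times gives $\E[D_k\mid\mathcal G_k]=X'_k$. So for every $y>0$,
\[
\E[\Gamma;\,Y_m\le y]\le\sum_k\E[X'_k\delta_k;\,Y_k\le y]\le y .
\]
Consequently $\PP(\Gamma>10y,\ Y_m\le y)\le0.1$.

Since $r'\ge2$, we have $\phi(h)^{r'}\le h$ for $h\le1$. The terms with $h_k>1$ contribute at most $\mathcal H+\mathcal H^{r'/\alpha}$ to $\sum_k\phi(h_k)^{r'}$. By H\"older's inequality,
\[
Y_m\le C\|X'\|_r\,(\mathcal H^{1/r'}+\mathcal H^{1/\alpha}).
\]
With probability at least $0.7$ we have $Z'\ge1/2$, $\|X'\|_r\le s$ and $\mathcal H\le10H$. On that event $Y_m\le y:=10Cs(H^{1/r'}+H^{1/\alpha})$. With positive probability we also have $\Gamma\le10y$, and then \eqref{tangent} gives
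\[
u-\log2\le200\,\beta Cs\,(H^{1/r'}+H^{1/\alpha}).
\]
For $u_0$ large this forces $H\ge1$, and the lemma follows.
\end{proof}

To check \eqref{hyp} we need moments of order above $1+2/d$, and we need them to survive a small drift. Junk obtained results of this kind in \cite{J2,J3}, where he used hypercontractivity to pass the exponent $1+2/d$ for environments with finite support. The next two lemmas prove the versions needed here. Let $X$ denote $X^{\mathbf P}$ with $N=\infty$.

\begin{lem}\label{mom}
\textup{(i)} In weak disorder, $\E\|X\|_2<\infty$.

\textup{(ii)} If $\beta<\beta_c$, there is $p\in(1+2/d,2)$ such that $\sup_n\E W_n^p<\infty$ and $m_n:=\E\sum_yW_n(y)^p\to0$.
\end{lem}

\begin{proof}
(i) Fix $r\in(1,1+2/d)$. By \eqref{JL}, \eqref{mart} and Burkholder's square function inequality \cite{Bu}, the $\ell^2$ norm of $Y(v)=X(v)|\xi(v)-1|$ belongs to $L^r$. Stein's inequality \cite{St} says that, for $1<r<\infty$ and any filtration,
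\[
\E\Big(\sum_k\E[Y_k\mid\mathcal F_{k-1}]^2\Big)^{r/2}\le C_r\,\E\Big(\sum_kY_k^2\Big)^{r/2}.
\]
For the filtration that reveals the sites one by one, the conditional mean of $Y(v)$ is $X(v)\,\E|\xi-1|$. This proves (i).

(ii) Take $\beta_1\in(\beta,\beta_c)$, and write $\xi_t=e^{t\om-\lambda(t)}$. For $s\in(0,1]$ and $r\in[1,2]$ put
\[
G_t(s,r)=s^{-2}\log\|1+s(\xi_t-1)\|_{L^r},\qquad G_t(0,r)=\tfrac12(r-1)\operatorname{Var}\xi_t .
\]
By Taylor's formula, $G_t$ is continuous on $[0,1]\times[1,2]$.

Let $\varphi(z)=z^2$, or $\varphi(z)=(1+s(z-1))^r$ with $s>0$ and $r>1$. For $t>0$,
\[
\frac{d}{dt}\E\varphi(\xi_t)=\E[\xi_t\,\varphi'(\xi_t)(\om-\lambda'(t))]>0,
\]
because this is the covariance, under $\xi_t\,d\PP$, of two strictly increasing functions of $\om$. Hence $G_\beta(s,1+2/d)<G_{\beta_1}(s,1+2/d)$ for all $s\in[0,1]$. By compactness there are $1<r<1+2/d<q<2$ with $G_\beta(\cdot,q)\le G_{\beta_1}(\cdot,r)$. Equivalently,
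\[
\|A+B\xi_\beta\|_{L^q}\le\|A+B\xi_{\beta_1}\|_{L^r}\qquad\text{for all constants }A,B\ge0 .
\]

This inequality extends to every polynomial in independent weights that has nonnegative coefficients and degree at most one in each variable. Indeed, apply it in the first variable, exchange the two norms by Minkowski's inequality (using $r\le q$), and use induction on the other variables. So the $L^q$ norm of $W_n$ at $\beta$ is at most its $L^r$ norm at $\beta_1$, which is bounded by \eqref{JL}.

Choose $p\in(1+2/d,q)$. Then $m_n=\E\xi^p\cdot\E\sum_yX(n,y)^p$, and
\[
\sum_yX(n,y)^p\le W_{n-1}\max_yX(n,y)^{p-1}\le W_{n-1}^p .
\]
The middle term tends to zero a.s.\ by (i), and the last term is uniformly integrable. Hence $m_n\to0$.
\end{proof}

For the rest of this section $\beta<\beta_c$, and $p$ is as in Lemma \ref{mom}. Let $\theta=(\theta_k)_{k\ge1}$ be a deterministic sequence in $[-\frac12,\frac12]^d$. Under $Q^\theta$ the steps are independent of each other and of $S_0$, and the $k$th step equals the unit vector $e$ with probability $(1+\theta_k\cdot e)/(2d)$.

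Each step law dominates half the step law of simple random walk. So a block of $k$ steps contains a binomial$(k,\frac12)$ number of simple random walk steps, and
\begin{equation}\label{heat}
\max_zQ^\theta(S_{n+k}-S_n=z)\le Ck^{-d/2},
\end{equation}
uniformly in $n$ and $\theta$.

\begin{lem}\label{tilt}
There are $\theta_*\in(0,\frac12]$ and $C$ with the following property. If $Q=\int Q^\theta\,\pi(d\theta)$ is a mixture over sequences in $[-\theta_*,\theta_*]^d$, with any finitely supported initial law and any $N<\infty$, then
\[
\E\|X^Q\|_p^p\le C\|\rho^Q\|_p^p .
\]
\end{lem}

\begin{proof}
Put $\sigma=\E|\xi-1|^p$. Let $\theta_*=1/\ell$, for an integer $\ell\ge2$ chosen below. Let $B_N<\infty$ be the supremum of $\E\|X^{Q^\theta}\|_p^p$ over all such $\theta$, for the walk started at the origin. We first bound $B_N$ uniformly in $N$.

Fix $\theta$. For $n>\ell$ put
\[
V(n,y)=Q^\theta\Big[\prod_{k\le\ell}\xi(k,S_k);\,S_n=y\Big].
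\]
For a site $v=(n,y)$, let $X^\theta_v$ be the field $X$ of the walk started from $y$ at time $n$. It vanishes at times up to $n$ and depends only on weights after time $n$. We use the identity
\[
\prod_{\ell<k<m}\xi_k=1+\sum_{\ell<n<m}(\xi_n-1)\prod_{n<k<m}\xi_k .
\]
For a site $w$ later than time $\ell$, it gives
\begin{equation}\label{expand}
X^{Q^\theta}(w)=V(w)+\sum_{v\text{ later than }\ell}V(v)\,(\xi(v)-1)\,X^\theta_v(w).
\end{equation}
Given the first $\ell$ generations, the terms of the sum are martingale differences when listed by \emph{decreasing} time. The three factors in each term are independent. By \eqref{vBE},
\begin{equation}\label{renew}
\sum_{w\text{ later than }\ell}\E X^{Q^\theta}(w)^p\le\Delta\,(1+2\sigma B_N),\qquad\Delta:=\E\|V\|_p^p .
\end{equation}

On the first $\ell$ steps, $Q^\theta\le(1+1/\ell)^\ell\,\mathbf P\le e\,\mathbf P$. So $V(\ell+k,\cdot)$ is at most $e$ times the convolution of $W_\ell(\cdot)$ with the law of the next $k$ steps. Young's convolution inequality, \eqref{heat} and Lemma \ref{mom} give
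\[
\Delta\le e^p\sum_{k\ge1}\min\big(m_\ell,\ Ck^{-d(p-1)/2}\big),
\]
with $C$ independent of $\ell$. Since $d(p-1)>2$ and $m_\ell\to0$, we can fix $\ell$ so that $\Delta\le1$ and $2\sigma\Delta\le1/2$ for every $\theta$.

The sites up to time $\ell$ contribute at most $\ell e^p\sup_n\E W_n^p$ to $\E\|X^{Q^\theta}\|_p^p$. Thus \eqref{renew} gives $B_N\le C+B_N/2$, and so $B:=\sup_NB_N<\infty$.

For a mixture, use the expansion \eqref{expand} with $0$ in place of $\ell$, and integrate over $\theta$:
\[
X^Q(w)=\rho^Q(w)+\sum_v(\xi(v)-1)\int\rho^{Q^\theta}(v)\,X_v^\theta(w)\,\pi(d\theta).
\]
By Minkowski's inequality, the $p$th moment of the integral, summed over $w$, is at most $B\rho^Q(v)^p$. Now \eqref{vBE} gives the claim with $C=1+2\sigma B$.
\end{proof}

We can now control the part of \eqref{identity} beyond the cut. For a constant $C_1$ put
\[
\mathcal R(T,K)=\sup_\nu\PP\Big(\sum_y\nu(y)W^{0,y}<e^{-C_1T}\Big).
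\]
The supremum is over finitely supported probability measures $\nu$ on $\Z^d$ with $\max\nu\le KT^{-d}$. Put
\[
\eta=(d+1)\min(1,\alpha/p').
\]
Since $p'<1+d/2$, we have $\eta>\alpha$ if $\alpha<d+1$, and $\eta=d+1$ if $\alpha\ge d+1$.

\begin{lem}\label{future}
There is a choice of $C_1$ such that, for every $K\ge1$, we have $\mathcal R(T,K)\le\exp(-c_KT^\eta)$ for some $c_K>0$ and all large $T$.
\end{lem}

\begin{proof}
Since $d(p-1)>2$, we can choose $\tau\in(\frac12,1)$ with $(1-\tau)d(p-1)>1$. Put
\[
g_k=\theta_*\min\big(1,(T/k)^\tau\big),\qquad\text{so that}\quad\sum_kg_k^2\le C_2T .
\]
Fix $\nu$ and $N<\infty$. Let $Q$ be the mixture in which $S_0$ has law $\nu$ and $\theta_k=g_kU$, where $U$ is uniform on $[-1,1]^d$ and independent of $S_0$.

We first bound $\rho^Q$. Always $\rho^Q\le\max\nu\le KT^{-d}$. Given $U$, the displacement $S_k-S_0$ has mean $G_kU/d$, where $G_k=g_1+\dots+g_k\ge kg_k$. If it deviates from its mean by $R$, then one of the two halves of the walk deviates by at least $R/2$. Apply Hoeffding's inequality to that half and \eqref{heat} to the other. For $k\ge2$ this gives
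\[
Q(S_k-S_0=z\mid U)\le Ck^{-d/2}\exp\big(-c|z-G_kU/d|^2/k\big).
\]
Integrating over $U$, we get $\rho^Q(k,\cdot)\le CG_k^{-d}\le CT^{-d}(T/k)^{(1-\tau)d}$ for $k>T$. By Lemma \ref{tilt} and the choice of $\tau$,
\begin{equation}\label{energy}
\E\|X^Q\|_p^p\le C\sum_k\max_y\rho^Q(k,y)^{p-1}\le C_KT^{1-d(p-1)} .
\end{equation}
The right side tends to zero. By \eqref{mart} and \eqref{vBE}, so does $\E|Z^Q-1|^p$, uniformly in $N$ and $\nu$.

Next we compare $Q$ with the law $\mathbf P_\nu$ of simple random walk started from $\nu$. Given $U$, the likelihood ratio is $L=\prod_{k\le N}(1+\theta_k\cdot(S_k-S_{k-1}))$, and
\[
Q[L\mid U]=\prod_{k\le N}(1+|\theta_k|^2/d)\le e^{C_2T}.
\]
So the event $\mathcal B=\{L>e^{(C_2+1)T}\}$ has $Q$-probability at most $e^{-T}$. Let $\widetilde Q$ be the law of the path under $Q(\cdot\mid\mathcal B^c)$. Then
\[
\widetilde Q\le2e^{(C_2+1)T}\,\mathbf P_\nu,\qquad X^{\widetilde Q}\le2X^Q,\qquad\E(Z^Q-Z^{\widetilde Q})_+\le e^{-T}.
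\]
Thus for large $T$ the law $\widetilde Q$ satisfies \eqref{hyp}, with $r=p$ and $s=C_K'T^{(1-d(p-1))/p}$.

Apply Lemma \ref{dev} with $u=T$. Since $T/s=T^{(d+1)/p'}/C_K'$, we obtain
\[
\PP\big(Z^{\mathbf P_\nu}\le\tfrac12e^{-(C_2+2)T}\big)\le\exp(-c_KT^\eta).
\]
Finally, $Z^{\mathbf P_\nu}\to\sum_y\nu(y)W^{0,y}$ a.s.\ as $N\to\infty$. The lemma follows with $C_1=C_2+3$.
\end{proof}

The next lemma handles the generations before the cut. It holds for every $\beta>0$ and every choice of $C_1>0$.

\begin{lem}\label{cut}
For each $\zeta\in(0,1/3)$ there is $\delta>0$ with the following property. Let $T=\lfloor\delta x\rfloor\ge1$. Let $Q$ be a law on paths of length $T$ from the origin, with $\max_y\rho^Q(T,y)\le KT^{-d}$. Then
\[
\PP(W\le e^{-x})\le\exp\Big\{-b\Big(\frac{(1-3\zeta)x}{\beta\,\|\rho^Q\|_{\alpha'}}\Big)^{\alpha}\Big\}+\mathcal R(T,K/\zeta).
\]
\end{lem}

\begin{proof}
Write $\rho=\rho^Q$. For a path $\gamma$ put $J(\gamma)=\sum_{k\le T}\om_-(k,\gamma_k)$, and let $\bar J=Q[J]=\sum_v\rho(v)\om_-(v)$.

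Suppose that $\beta\bar J\le(1-2\zeta)x$. By Markov's inequality, the paths with $\beta J\le(1-\zeta)x$ have $Q$-probability at least $\zeta$. Let $\nu$ be the law of $S_T$ under $Q$ conditioned on these paths. It depends only on the first $T$ generations, and $\max\nu\le(K/\zeta)T^{-d}$. On the support of $\nu$, a single such path gives
\[
W_T(y)\ge e^{-(1-\zeta)x-C_0T},\qquad C_0=\lambda+\log(2d).
\]
By \eqref{identity},
\[
W\ge e^{-(1-\zeta)x-C_0T}\sum_y\nu(y)W^{T,y}.
\]
If $(C_0+C_1)\delta<\zeta$, it follows that
\[
\PP(W\le e^{-x})\le\PP\big(\beta\bar J>(1-2\zeta)x\big)+\mathcal R(T,K/\zeta).
\]

Let $\psi(s)=\log\E e^{s\om_-}$, and define $b_*$ by $b_*s^{\alpha'}=\sup_{t\ge0}(st-bt^\alpha)$. By \eqref{tail}, $\psi(s)\le b_*s^{\alpha'}+\log M$. By convexity, $\psi(s)\le s\psi(1)$ for $s\le1$. Hence $\psi(s)\le b_*s^{\alpha'}+C_3s$ for all $s\ge0$.

Since $\sum_v\rho(v)=T$, the exponential Chebyshev inequality gives, for $y\ge C_3T$,
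\[
\PP(\bar J>y)\le\inf_{s\ge0}\exp\big\{-s(y-C_3T)+b_*s^{\alpha'}\|\rho\|_{\alpha'}^{\alpha'}\big\}
=\exp\Big\{-b\,\frac{(y-C_3T)^\alpha}{\|\rho\|_{\alpha'}^\alpha}\Big\}.
\]
Take $y=(1-2\zeta)x/\beta$, and decrease $\delta$ so that $\beta C_3\delta\le\zeta$.
\end{proof}

It remains to choose $Q$. We use a random path built from P\'olya's urn, in the spirit of \cite{LP}. Start the urn with one ball of each colour $0,1,\dots,d$, and take independent uniform signs $s_1,\dots,s_d$. A draw of colour $i\ge1$ produces the step $s_ie_i$. Successive draws of colour $0$ produce the steps $e_1,-e_1,e_1,\dots$. Call the law of this path $Q_0$, and let $\pi_n$ be the law of its position at time $n$.

After $n$ draws, the vector of counts $(k_0,\dots,k_d)$ is uniform over its $\binom{n+d}d$ possible values. It is determined by the position, the signs and the parity of $k_0$. So $\pi_n\le2/\binom{n+d}d$.

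If $y_1\notin\{0,1\}$ and $y_2\cdots y_d\ne0$, then the position $y$ also determines the signs. In that case $\pi_n(y)\le2^{1-d}/\binom{n+d}d\le(v_dn^d)^{-1}$. There are only $O(n^{d-1})$ other reachable points. Therefore
\begin{equation}\label{urn}
\max_y\pi_n(y)\le Cn^{-d},\qquad\sum_y\pi_n(y)^{\alpha'}\le(1+C/n)\,(v_dn^d)^{-1/(\alpha-1)} .
\end{equation}

\begin{proof}[Proof of (a)]
Let $\mathcal E_N$ be the minimum of $\|\rho^Q\|_{\alpha'}^{\alpha'}$ over laws $Q$ on paths of length $N$ from the origin. By the minimax theorem,
\[
\mathcal E_N^{1/\alpha'}=\min_Q\max_{f\ge0,\ \|f\|_\alpha\le1}\sum_vf(v)\rho^Q(v)
=\max_{f\ge0,\ \|f\|_\alpha\le1}\min_\gamma\sum_{n\le N}f(n,\gamma_n).
\]
Thus $\mathcal E_N$ increases to $\mathcal E:=\mathcal C_\alpha^{-1/(\alpha-1)}$. Since $d/(\alpha-1)>1$, \eqref{urn} shows that $\mathcal E<\infty$, that is, $\mathcal C_\alpha>0$. Clearly $\mathcal C_\alpha\le2d$.

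Take a minimizer for $\mathcal E_N$, with marginals $\rho$. There is a time $n\le N$ with $\sum_y\rho(n,y)^{\alpha'}\le\mathcal E/N$. Let $Q$ follow the minimizer up to time $n$, and then continue with an independent urn path. By Young's convolution inequality and \eqref{urn},
\[
\|\rho^Q\|_{\alpha'}^{\alpha'}\le\mathcal E+\sum_{k\ge1}\min\big(\mathcal E/N,\ Ck^{-d/(\alpha-1)}\big).
\]
Fix $N$ so large that the right side is at most $\mathcal E+\zeta$. For $T\ge2N$ we also have $\rho^Q(T,\cdot)\le CT^{-d}$.

Now apply Lemma \ref{cut}. By Lemma \ref{future}, the term $\mathcal R$ is at most $\exp(-cx^\eta)$ with $\eta>\alpha$. Hence
\[
\liminf_{x\to\infty}\frac{-\log\PP(W\le e^{-x})}{x^\alpha}\ge\frac{b\,(1-3\zeta)^\alpha}{\beta^\alpha(\mathcal E+\zeta)^{\alpha-1}} .
\]
Let $\zeta\downarrow0$ and $b\uparrow a$.
\end{proof}

\begin{proof}[Proof of (b)]
Apply Lemma \ref{cut} with $Q=Q_0$ and $\alpha=d+1$. By \eqref{urn},
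\[
\|\rho^Q\|_{\alpha'}^{\alpha}\le(1+o(1))\,(\log x)^d/v_d .
\]
By Lemma \ref{future}, the term $\mathcal R$ is at most $\exp(-cx^{d+1})$, which is negligible. Let $x\to\infty$, and then $\zeta\downarrow0$ and $b\uparrow a$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $Q=Q_0$ and $\zeta=1/4$. Now $d/(\alpha-1)<1$, so \eqref{urn} gives $\|\rho^Q\|_{\alpha'}^\alpha\le CT^{\alpha-1-d}$. Both terms in Lemma \ref{cut} are therefore at most $\exp(-cx^{d+1})$.
\end{proof}

\section{Proof of Theorem \ref{main}(d)}\label{crit}

Let $1<\alpha\le2$, and assume only weak disorder. In the proof of (a), the condition $\beta<\beta_c$ entered only through Lemma \ref{future}. So it is enough to show that, with $C_1=1$ and any fixed $K$,
\begin{equation}\label{goal}
T^{-\alpha}\log\mathcal R(T,K)\to-\infty\qquad\text{as }T\to\infty .
\end{equation}

No drift is needed here. Let $Q=\mathbf P_\nu$, where $\max\nu\le KT^{-d}$ and $N<\infty$, and fix $\ell\ge1$. For $n\le\ell$, Minkowski's inequality gives $\E X^Q(n,y)^2\le(\E\xi^2)^\ell\rho^Q(n,y)^2$. For $n>\ell$, write $X^Q$ as the $\nu$-average of the fields started from single points and use the triangle inequality. Together these give
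\[
\E\|X^Q\|_2\le\big(\ell\,(\E\xi^2)^\ell KT^{-d}\big)^{1/2}+\E\|X\mathbf 1_{\{n>\ell\}}\|_2 .
\]
By Lemma \ref{mom}(i), the last term tends to zero as $\ell\to\infty$. Hence there are numbers $s_T>0$ with $s_T\to0$ such that $\E\|X^Q\|_2\le s_T/10$, uniformly in $\nu$ and $N$.

The first absolute moment of a martingale started at zero is at most a constant times the mean of its conditional square function \cite{Bu}. Applied to \eqref{mart}, this gives $\E|Z^Q-1|\le Cs_T$. So for large $T$ the hypothesis \eqref{hyp} holds with $r=2$ and $s=s_T$.

Apply Lemma \ref{dev} with $u=T$ and let $N\to\infty$. Since $\min(\alpha,2)=\alpha$, we obtain
\[
\mathcal R(T,K)\le\exp\big(-c\,(T/s_T)^\alpha\big).
\]
This proves \eqref{goal} and completes the proof of Theorem \ref{main}. \qed

\end{document}
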